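\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\injdim}{injdim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
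\newcommand{\Fp}{\mathbb F_p}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sT}{\mathscr T}
\newcommand{\bM}{\mathbf M}

\begin{document}

\title[Cohen--Macaulay $F$-modules]{The small Cohen--Macaulay problem for $F$-finite $F$-modules and Frobenius modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=R/I$ be a normal quotient of an $F$-finite regular domain of characteristic $p>0$. We prove that $\Spec A$ is the support of a Cohen--Macaulay $F$-finite $F$-module if and only if certain local pro-$p$ fundamental groups of $A$ are finite. The same condition decides whether $A$ embeds in a finitely generated Frobenius module that is maximal Cohen--Macaulay up to Frobenius nilpotence. In particular, both kinds of modules exist in every dimension as soon as $A$ satisfies Serre's condition $(S_3)$.
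\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $R$ be a regular domain of characteristic $p>0$ that is $F$-finite, meaning that its Frobenius map is finite. Let $I\subseteq R$ be a prime ideal and put $A=R/I$. Every $F$-finite noetherian domain arises in this way \cite[Remark 13.6]{Gabber}. Lyubeznik \cite{Lyu97} proved that $\injdim_R\bM\le\dim\Supp_R\bM$ for every $F$-module $\bM$. Switala and Zhang \cite{SZ} proved that the two sides differ by at most one if $\bM$ is $F$-finite, and went on to ask about the shape of the whole minimal injective resolution. We study the best shape that this resolution can have. An $F$-finite $F$-module $\bM$ is \emph{Cohen--Macaulay with support $V(I)$} if its Bass numbers satisfy
\begin{equation}\label{CMF}
\mu^i(\fp,\bM)\neq0\quad\Longleftrightarrow\quad \fp\supseteq I\ \text{ and }\ i=\hgt(\fp/I).
\end{equation}
If $A$ is Cohen--Macaulay, then $H^{\hgt I}_I(R)$ is an example. For which $I$ is there any example at all?

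This is the $F$-module form of Hochster's small Cohen--Macaulay problem \cite{Hochster}, which asks for a finitely generated maximal Cohen--Macaulay module over a complete local domain. It can be stated in terms of $A$ alone. A \emph{finite Frobenius module} is a finitely generated $A$-module $M$ with an additive map $\varphi\colon M\to M$ such that $\varphi(am)=a^p\varphi(m)$. We call $M$ \emph{nil-$(S_k)$} if $\varphi$ is nilpotent on $H^i_{\fp A_\fp}(M_\fp)$ for all $\fp\in\Spec A$ and all $i<\min(k,\hgt\fp)$. We call it \emph{nil-Cohen--Macaulay} if this holds for every $k$. There are trivial examples, such as any $M$ with $\varphi=0$. To exclude them, we say that $M$ is \emph{nondegenerate} if $\varphi$ is not nilpotent on any fiber $M\otimes_A\kappa(\fp)$. Over a local ring, the perfection of a nondegenerate nil-Cohen--Macaulay module is a big Cohen--Macaulay module that is described by a finite amount of data.

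Suppose that $A$ is normal. For $\fp\in\Spec A$, consider the finite Galois extensions of $p$-power degree of the fraction field of the strict henselization $A_\fp^{\mathrm{sh}}$ in which the normalization of $A_\fp^{\mathrm{sh}}$ is \'etale over every prime of height at most two. Let $G_\fp$ be the Galois group of their compositum. This group is trivial if $\hgt\fp\le2$ or if $A_\fp$ is regular. At an isolated singularity of dimension at least three, it is the maximal pro-$p$ quotient of the local fundamental group.

\begin{mainthm}[Theorems \ref{frobenius theorem} and \ref{F theorem}]
Let $A=R/I$ be as above, and assume that $A$ is normal. The following are equivalent.
\begin{enumerate}[(a)]
\item The group $G_\fp$ is finite for every $\fp\in\Spec A$.
\item There is a nondegenerate nil-$(S_3)$ finite Frobenius module over $A$.
\item $A$ is a Frobenius submodule of a torsion-free nil-Cohen--Macaulay finite Frobenius module.
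\item There is an $F$-finite $F$-module over $R$ that is Cohen--Macaulay with support $V(I)$.
\end{enumerate}
\end{mainthm}

Thus the only obstruction occurs at depth three. Either no nondegenerate module reaches $(S_3)$, or some nondegenerate module is nil-Cohen--Macaulay. If $A$ satisfies $(S_3)$, then $M=A$ verifies (b), so (c) and (d) hold. No hypothesis is made on the dimension, on the singular locus, or on the existence of a grading. Both alternatives occur (Example \ref{cones}).

The closest earlier results concern algebras. Hochster and Huneke \cite{HH} proved that the absolute integral closure $A^+$ is big Cohen--Macaulay, and Huneke and Lyubeznik \cite{HL} showed that one finite extension kills the lower local cohomology of $A$. That extension has lower local cohomology of its own. Bhatt \cite{Bhatt}, extending a graded example of Sannai and Singh, showed that in general no finite extension is Cohen--Macaulay. The Main Theorem says exactly when the process can be made to stop if one works with Frobenius modules up to nilpotence. In that case $A^+$ is a filtered colimit of perfections of nil-Cohen--Macaulay finite Frobenius modules (Corollary \ref{plus}).

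Hochster's original conjecture has recently been disproved in characteristic zero; see \cite{OpenAI} and the survey \cite{Anghel}. Our modules need not be maximal Cohen--Macaulay in the usual sense, and we make no claim about that conjecture in characteristic $p$. Nor do we prove the analogue of the Main Theorem for holonomic $D$-modules (Question \ref{D question}).

We work with \'etale sheaves. Section \ref{depth} records what we need from the theory of perverse $\Fp$-sheaves of Gabber \cite{Gabber} and of Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ}. Section \ref{groups} contains the obstruction. The existence proof occupies Sections \ref{algebra} and \ref{approximation}. It kills local cohomology classes in the spirit of Hochster's modifications \cite{Hochster} and of minimal models in homotopy theory, and the difficulty is to stop after finitely many steps. Finiteness of the groups $G_\fp$ achieves this for complexes. To turn the resulting complex into a sheaf without losing depth, we use a sheaf of differential graded algebras that acts on every Cohen--Macaulay sheaf.

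\section{Frobenius module, $F$-module and sheaf preliminaries}\label{prelim}

All rings called $A$ or $R$ are noetherian, $F$-finite and of characteristic $p$. Such rings are excellent, have finite dimension and have dualizing complexes. Their localizations, and the henselizations and strict henselizations of their local rings, are again $F$-finite.

\subsection{Frobenius modules and $F$-modules}
The \emph{perfection} of a Frobenius module $M$ is $M^\perf=\varinjlim(M\xrightarrow{\varphi}M\xrightarrow{\varphi}\cdots)$. It vanishes exactly when each element of $M$ is killed by a power of $\varphi$. The map $M\to M^\perf$ induces isomorphisms on the kernel and cokernel of $\varphi-1$.

Over a regular ring $R$, we write $F$ for the exact functor of base change along Frobenius. An $F$-finite $F$-module is the direct limit of a system $N\to F(N)\to F^2(N)\to\cdots$ generated by one map, with $N$ finitely generated. We will use the following facts.

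\begin{prop}\label{F omnibus}
\begin{enumerate}[(a)]
\item If $\bM$ is an $F$-module, then $\injdim_R\bM\le\dim\Supp_R\bM$ \cite[Theorem 1.4]{Lyu97}.
\item An $F$-finite $F$-module can be generated by an injective map $N\to F(N)$ with $N$ finitely generated \cite[Proposition 2.3]{Lyu97}.
\item If each element of an artinian Frobenius module over a local ring is killed by a power of $\varphi$, then one power of $\varphi$ kills the whole module \cite[Proposition 4.4]{Lyu97}.
\item Let $H$ be a Frobenius module of finite length over a local ring with separably closed residue field. Then $\varphi-1$ is surjective on $H$ with finite kernel, and the kernel is zero only if $\varphi$ is nilpotent.
\end{enumerate}
\end{prop}

In (d), $\varphi$ is nilpotent on $\fm H$, so the assertion reduces to the classical case of a vector space.

\subsection{\'Etale sheaves}
A \emph{sheaf} is an \'etale sheaf of $\Fp$-vector spaces, and $D(X)$ is the derived category of sheaves on $X$. We write $D^b_c(X)$ for the bounded complexes with constructible cohomology. A complex is \emph{of finite type} if it is bounded below and has constructible cohomology sheaves. An $A$-module $N$ defines a sheaf $\widetilde N$ on $\Spec A$, and we call such sheaves \emph{quasi-coherent}.

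We use the standard limit theorems on noetherian schemes \cite[Expos\'es VII and IX]{SGA4}. Every sheaf is the union of its constructible subsheaves. For $\sC\in D^b_c(X)$, the functors $\Ext^n(\sC,-)$ commute with filtered colimits of uniformly bounded below complexes. Constructible sheaves, and morphisms out of them, descend from a limit of affine \'etale neighborhoods to one of the neighborhoods.

The Riemann--Hilbert correspondence below is due to B\"ockle and Pink \cite{BP} and, in this form, to Bhatt and Lurie \cite[Theorem 1.0.2 and \S\S6--8]{BL}.

\begin{prop}\label{RH omnibus}
There is an exact, colimit-preserving equivalence $\RH$ from sheaves on $\Spec A$ to those Frobenius modules on which $\varphi$ is bijective and in which every element is killed by a monic polynomial in $\varphi$ over $A$. It has the following properties.
\begin{enumerate}[(a)]
\item There is a natural exact sequence $0\to\sF\to\widetilde{\RH(\sF)}\xrightarrow{\varphi-1}\widetilde{\RH(\sF)}\to0$, and $\RH(\Fp)=A^\perf$.
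\item $\sF$ is constructible if and only if $\RH(\sF)=M^\perf$ for a finite Frobenius module $M$.
\item In that case, the stalk of $\sF$ at a geometric point over $\fp$ is zero if and only if $\varphi$ is nilpotent on $M\otimes\kappa(\fp)$.
\item If $j\colon\Spec A_g\to\Spec A$ is the inclusion, then $\RH(j_!j^*\sF)=(g^{1/p^\infty})\otimes_{A^\perf}\RH(\sF)$.
\end{enumerate}
\end{prop}

\section{Depth of \'etale complexes}\label{depth}

From now on, $X$ is an integral, normal, separated, noetherian, $F$-finite scheme of characteristic $p$. For $x\in X$, put $h(x)=\dim\mathcal O_{X,x}$. Let $X_{\bar x}$ be the strict localization at a geometric point over $x$, and let $U_{\bar x}$ be the complement of its closed point. We write $H^i_x(\sK)$ for the cohomology of $\sK$ on $X_{\bar x}$ with support in the closed point. Thus there is an exact sequence
\[
\cdots\to H^i_x(\sK)\to\sH^i(\sK)_{\bar x}\to H^i(U_{\bar x},\sK)\to H^{i+1}_x(\sK)\to\cdots .
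\]
For a quasi-coherent sheaf, $H^i_x$ is ordinary local cohomology over the strict henselization.

\begin{definition}
A bounded below complex $\sK$ is \emph{deep} if $H^i_x(\sK)=0$ for all $x$ and all $i<h(x)$. A deep sheaf is called \emph{Cohen--Macaulay}. We write $Z(\sK)$ for the set of $x$ such that $\sK$ is not deep on $X_{\bar x}$.

A morphism of deep complexes is \emph{pure} if its cone is deep, or equivalently if it is injective on $H^{h(x)}_x$ for all $x$.

A bounded complex $\sT$ is \emph{shallow} if each $\sH^i(\sT)$ vanishes outside a closed set of codimension greater than $i$.
\end{definition}

Shallow complexes are stable under extensions, under the shift $[1]$, and under tensor product with a sheaf. If a composite $g\circ f$ of morphisms of deep complexes is pure, then so is $f$.

Up to a shift, the deep and the shallow objects of $D^b_c(X)$ are the two halves of Gabber's perverse $t$-structure. The results of this section are essentially contained in \cite{Gabber,BBLSZ}. We give proofs in the generality that we need.

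\begin{lem}\label{orthogonal}
\begin{enumerate}[(a)]
\item Let $\sK$ be bounded below and let $Y\subseteq X$ be closed. If $H^i_y(\sK)=0$ for all $y\in Y$ and $i<r$, then the local cohomology sheaves $\sH^i_Y(\sK)$ vanish for $i<r$.
\item If $\sK$ is deep, then $\sK\in D^{\ge0}(X)$, and $\Hom(\sT,\sK)=0$ for every shallow $\sT$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be least with $\sH^b_Y(\sK)\ne0$. A nonzero local section of this sheaf gives a nonzero element of $H^b_y(\sK)$, where $y$ is the image of a generic point of its support. Hence $b\ge r$. Part (b) follows by applying (a) to $Y=X$ and to the closed sets supporting the sheaves $\sH^i(\sT)$.
\end{proof}

On $\Spec A$, an object of $D^b_c$ is represented by a bounded complex of constructible sheaves. By Proposition \ref{RH omnibus}(b), its image under $\RH$ is the perfection of a bounded complex of finite Frobenius modules.

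\begin{prop}\label{comparison}
\begin{enumerate}[(a)]
\item Let $X=\Spec A$, and let $\sK\in D^b_c(X)$ correspond to a bounded complex $M^\bullet$ of finite Frobenius modules. Fix $k\le\infty$. Then $H^i_x(\sK)=0$ for all $x$ and all $i<\min(k,h(x))$ if and only if $\varphi$ is nilpotent on $H^i_{\fm_x}(M^\bullet_x)$ for all such $x$ and $i$.
\item Let $\sK$ be of finite type on any $X$. Then $Z(\sK)$ is closed. If $x$ is a generic point of $Z(\sK)$, then $H^i_x(\sK)$ is finite for $i<h(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
The assertions are local. In (b), we may replace $\sK$ by $\tau^{\le\dim X}\sK$. So in both parts we may assume that $X=\Spec A$, that $\sK$ corresponds to $M^\bullet$, and that $A$ has a dualizing complex $\omega$ isomorphic to its twisted inverse image under Frobenius. Normalize $\omega$ to lie in degree zero at the generic point, and put $N^j=\Ext^j_A(M^\bullet,\omega)$. The map $\varphi$ dualizes to a $p^{-1}$-linear endomorphism $\psi$ of $N^j$. The Matlis dual of $(N^j_x,\psi)$ is $(H^{h(x)-j}_{\fm_x}(M_x^\bullet),\varphi)$.

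Suppose that $\psi$ is nilpotent on $N^j_y$ for every proper generization $y$ of $x$. By quasi-compactness, $\psi^e(N^j_x)$ has finite length for large $e$. Dually, $H^{h(x)-j}_{\fm_x}(M_x^\bullet)/\ker\varphi^e$ has finite length. Proposition \ref{F omnibus}(d) applies to this quotient after strict henselization.

By Proposition \ref{RH omnibus}(a), $H^i_x(\sK)$ is an extension of the kernel of $\varphi-1$ on $H^i_{\fm_x}(M_x^\bullet)\otimes A_x^{\mathrm{sh}}$ by the cokernel of $\varphi-1$ in degree $i-1$. This gives the ``if'' part of (a). Conversely, suppose that nilpotence fails in the stated range, and choose a failure $(x,i)$ with $h(x)$ minimal. The previous paragraph applies with $j=h(x)-i$. Hence $\varphi-1$ has a nonzero kernel in degree $i$, and $H^i_x(\sK)\neq0$.

By (a), $Z(\sK)$ is the finite union over $j\ge1$ of the closed sets $\bigcap_e\Supp\psi^e(N^j)$. At a generic point of $Z(\sK)$, the second paragraph applies to every $j\ge1$, and this gives the finiteness.
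\end{proof}

Let $\sK$ be of finite type and let $x$ be a generic point of $Z(\sK)$. Let $b$ be least with $T=H^b_x(\sK)\neq0$. Then $b<h(x)$, and $T$ is a finite Galois module over $\kappa(x)$. We spread $T$ out to a locally constant sheaf on a dense open subset $Y^\circ$ of $\overline{\{x\}}$, with inclusion $v\colon Y^\circ\to X$. After shrinking $Y^\circ$, the inclusion of the lowest cohomology at $x$ spreads out to a morphism $T[-b]\to Rv^!\sK$. Its adjoint
\begin{equation}\label{cell}
v_!T[-b]\longrightarrow\sK
\end{equation}
has shallow source and induces an isomorphism on $H^b_x$. We call it a \emph{lowest cell of $\sK$ at $x$}.

\begin{lem}\label{truncation}
For $\sK\in D^b_c(X)$ there is a deep $\sK^\natural\in D^b_c(X)$ and a morphism $\sK\to\sK^\natural$ that is an isomorphism outside $Z(\sK)$, such that every morphism from $\sK$ to a deep complex factors through $\sK^\natural$.
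\end{lem}

\begin{proof}
Passing to the cone of \eqref{cell} kills $H^b_x$, preserves the other groups $H^i_x$, and changes nothing outside $\overline{\{x\}}$. Finitely many such steps remove $x$ from $Z(\sK)$. By noetherian induction we reach a deep complex $\sK^\natural$. The fiber of $\sK\to\sK^\natural$ is shallow, so Lemma \ref{orthogonal}(b) gives the factorization.
\end{proof}

Let $X=\Spec A$. An \'etale map $V\to X$ is \emph{basic} if $V=\Spec A'_g$, where $A'$ is a normal domain that is a finite extension of $A$. By Zariski's main theorem, basic maps form a basis of the \'etale topology. The base change of a basic map to an affine open subset or to a henselization is a finite disjoint union of basic maps. Part (a) of the next result is a form of Artin vanishing.

\begin{prop}\label{Artin}
Let $X=\Spec A$.
\begin{enumerate}[(a)]
\item If $u\colon V\to X$ is basic and $\sK$ is deep on $V$, then $u_!\sK$ is deep.
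\item If $\sM$ is a Cohen--Macaulay sheaf, then so is $\widetilde{\RH(\sM)}$, and $\sM\to\widetilde{\RH(\sM)}$ is pure.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Every class in $H^i_x(u_!\sK)$ comes from a morphism $\sC\to\sK$ with $\sC\in D^b_c(V)$, and that morphism factors through $\sC^\natural$. So we may assume that $\sK\in D^b_c(V)$.

Write $u=\pi j$, where $j\colon V\to\Spec A'$ is the inclusion and $\pi$ is finite. The deep complex $\sK'=(j_!\sK)^\natural$ restricts to $\sK$ on $V$. By Proposition \ref{RH omnibus}(d), the complex of $A'$-modules $\RH(j_!\sK)$ is a direct limit of copies of $\RH(\sK')$. Hence $j_!\sK$ is deep by Proposition \ref{comparison}(a). Finally, $\pi_*$ preserves deep complexes because $\pi$ is finite and preserves heights.

(b) The inclusion of a constructible subsheaf $\sF\subseteq\sM$ factors through $\sF^\natural$. By Proposition \ref{comparison}(a), the local cohomology of $\RH(\sF^\natural)$ at $x$ vanishes in degrees below $h(x)$. The same therefore holds for $\RH(\sM)=\varinjlim\RH(\sF)$. Purity follows from Proposition \ref{RH omnibus}(a).
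\end{proof}

\section{Local fundamental groups}\label{groups}

For $x\in X$, define $G_x$ as in the introduction. Its finite quotients correspond to the connected Galois covers of $p$-power degree of the open sets $W\subseteq X_{\bar x}$ whose complement has codimension at least three. The next two results are opposite bounds relating $|G_x|$ to ranks. The first gives the obstruction, and the second will make our constructions stop.

\begin{prop}\label{obstruction}
Let $\sL$ be a constructible sheaf with $H^i_y(\sL)=0$ for all $y$ and all $i<\min(3,h(y))$. If $\sL_{\bar x}\ne0$, then $|G_x|$ is at most the generic rank of $\sL$.
\end{prop}

\begin{proof}
A nonzero section $s$ of $\sL$ on $X_{\bar x}$ is nonzero at the generic point, by Lemma \ref{orthogonal}(a). Let $G$ be a finite quotient of $G_x$, given by a cover of an open set $W$ as above. Since $X_{\bar x}$ has no higher cohomology, the same lemma gives $H^1(W,\sL)=0$.

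The regular representation $\Fp[G]$ defines a locally constant sheaf on $W$. As $G$ is a $p$-group, it has a filtration with constant quotients that begins with its one-dimensional socle. Because $\Ext^1_W(\Fp,\sL)=0$, the map $s$ on the socle extends to a map $\Fp[G]\to\sL|_W$. On geometric generic stalks, the kernel is a $G$-submodule that does not contain the socle, so it is zero. Thus $|G|$ is at most the generic rank of $\sL$, for every such $G$.
\end{proof}

\begin{lem}\label{counting}
Suppose that $m=h(x)\ge3$ and that $G_x$ is finite. Put $U=U_{\bar x}$. Let $\sB$ be a deep complex on $U$ that is isomorphic to $\Fp$ outside a closed set of codimension at least three. Let $\sK$ be a deep complex of finite type on $U$, and let $1\le j\le m-2$. Suppose that $\sK\to\sK'$ is surjective on $H^{j-1}(U,-)$ and that its cone is an iterated extension of $r$ copies of $\sB[1-j]$. Then
\[
r\le|G_x|\cdot\dim H^j(U,\sK)<\infty .
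\]
\end{lem}

\begin{proof}
Let $\iota\colon U\to X_{\bar x}$ be the inclusion. The group $H^j(U,\sK)=H^{j+1}_x(\iota_!\sK)$ is finite by Proposition \ref{comparison}(b). Write the cone as $\sE[1-j]$. The surjectivity hypothesis gives an injection $H^0(U,\sE)\to H^j(U,\sK)$.

Let $W\subseteq U$ be an open set, with complement of codimension at least three, on which $\sB\cong\Fp$. Since $\sE$ is deep, $H^0(U,\sE)=H^0(W,\sE)$. On $W$, the complex $\sE$ is an iterated extension of $r$ copies of $\Fp$. It is therefore a representation of $G_x$ of dimension $r$, with socle $H^0(W,\sE)$. Its injective hull is a sum of $\dim H^0(W,\sE)$ copies of $\Fp[G_x]$, and the bound follows.
\end{proof}

We say that $X$ is \emph{admissible} if $G_x$ is finite for all $x\in X$. This property passes to open subschemes and to strict localizations, because they have no new strict local rings.

\section{An algebra acting on Cohen--Macaulay sheaves}\label{algebra}

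By an \emph{algebra} we mean a sheaf of associative differential graded $\Fp$-algebras. We write $D(\sB)$ for the derived category of left differential graded modules over an algebra $\sB$. Words such as ``deep'' and ``pure'' refer to underlying complexes. Unadorned tensor products are taken over $\Fp$, and so are exact.

Let $\sT\to\sB$ be a morphism in $D(X)$. After replacing $\sT$ by a quasi-isomorphic complex, we may represent it by a chain map. To \emph{attach the cell $\sT$} is to adjoin the generators $\sT[1]$ freely to $\sB$, with the differential of the mapping cone. The resulting algebra $\sB'$ is filtered by word length, with graded pieces
\begin{equation}\label{words}
\sB\otimes(\sT[1]\otimes\sB)^{\otimes n},\qquad n\ge0 .
\end{equation}
For every $\sB'$-module $\sK$, the usual presentation of a module over a tensor algebra is an exact sequence of differential graded $\sB'$-modules
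\begin{equation}\label{presentation}
0\to\sB'\otimes\sT[1]\otimes\sK\to\sB'\otimes_\sB\sK\to\sK\to0 .
\end{equation}
The first map sends $b\otimes t\otimes k$ to $bt\otimes k-b\otimes tk$.

A \emph{cell algebra} is an algebra $\sB$ obtained from $\Fp$ by successively attaching finitely many shallow cells $\sT_1,\dots,\sT_N\in D^b_c(X)$. It is flat over each of the intermediate algebras. Applying \eqref{presentation} at each stage and extending scalars to $\sB$ gives the following.
\begin{equation}\label{resolution}
\parbox{0.84\textwidth}{For every $\sB$-module $\sK$, the cone of the action map $\sB\otimes\sK\to\sK$ is an iterated extension of the modules $\sB\otimes\sT_l[2]\otimes\sK$, $1\le l\le N$.}
\end{equation}

\begin{prop}\label{algebra exists}
If $X$ is admissible, then it carries a deep cell algebra $\sB$ of finite type that is quasi-isomorphic to $\Fp$ outside a closed set of codimension at least three.
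\end{prop}

\begin{proof}
We consider cell algebras $\sB$ with the following properties:
\begin{enumerate}[(i)]
\item $\sB$ is of finite type, and the cone of $\Fp\to\sB$ lies in $D^{\ge1}(X)$;
\item $H^i_z(\sB)=0$ for all $z$ and all $i<\min(2,h(z))$;
\item every cell of $\sB$ is a constructible sheaf placed in a single degree at least two, supported in codimension at least three.
\end{enumerate}
Since $X$ is normal, $\Fp$ has these properties.

Given such a $\sB$, let $x$ be a generic point of $Z(\sB)$, and let $\sB'$ be obtained by attaching a lowest cell $v_!T[-b]$ at $x$. By (ii), $2\le b<h(x)$, so $\sB'$ satisfies (iii). The $n$th piece in \eqref{words} lies in degrees at least $n(b-1)$. Hence $\sB'$ satisfies (i), and $\sB'/\sB$ lies in $D^{\ge b-1}(X)$ with $\sH^{b-1}(\sB'/\sB)=v_!T$. It follows that $H^{b-1}_z(\sB'/\sB)=H^0_z(v_!T)$. This group is zero for $z\ne x$. For $z=x$, it maps isomorphically onto $H^b_x(\sB)$. Therefore $\sB'$ satisfies (ii), and $H^i_x(\sB')=0$ for $i<b$. Nothing changes outside $\overline{\{x\}}$, so $Z(\sB')\subseteq Z(\sB)$.

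The group $H^b_x(\sB')$ may again be nonzero. We claim that, for fixed $x$ and $b$, the step can be repeated only finitely many times. Granting this, finitely many steps remove $x$ from $Z(\sB)$, and noetherian induction completes the proof.

To prove the claim, work on $X_{\bar x}$ and put $U=U_{\bar x}$. Let $C=\sB_{\bar x}$, which is the differential graded algebra of global sections of $\sB$. Let $k$ be the stalk of $\sB$ at a geometric generic point. It is a $C$-module that is quasi-isomorphic to $\Fp$ as a complex. Put
\[
\sP=\sB\otimes^L_Ck .
\]
By (iii) and the stalk form of \eqref{resolution}, $k$ is a finite iterated extension of modules $C[-a]$ with $a\ge0$. So $\sP$ is a finite iterated extension of complexes $\sB[-a]$ with $a\geq 0$. In particular, $\sP|_U$ is deep and of finite type, and $H^i_x(\sP)=0$ for $i<b$. Since $\sP_{\bar x}=k$, the map $H^{b-2}(k)\to H^{b-2}(U,\sP)$ is an isomorphism.

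Now let $\sB''$ be obtained from $\sB$ by any number of steps with the same $x$ and $b$, and define $C''$, $k''$ and $\sP''$ in the same way. The previous paragraph applies to $\sB''$ as well. As $k\to k''$ is a quasi-isomorphism, $\sP\to\sP''$ is an isomorphism on $H^{b-2}(U,-)$. Over $U$ we have $\sB\simeq\sB''$. By \eqref{presentation}, the cone of $\sP|_U\to\sP''|_U$ is an iterated extension of copies of $\sB[2-b]$, with at least one copy for each step. Lemma \ref{counting}, applied to $\sP|_U$ with $j=b-1$, bounds the number of steps.
\end{proof}

\begin{lem}\label{action}
Let $\sB$ be a cell algebra. Every Cohen--Macaulay sheaf is the underlying complex of an object of $D(\sB)$. If $\sL,\sK\in D(\sB)$, with $\sL$ a sheaf and $\sK$ deep, then
\[
\Hom_{D(\sB)}(\sL,\sK)=\Hom_{D(X)}(\sL,\sK).
\]
\end{lem}

\begin{proof}
Let $\sI$ be an injective resolution of a Cohen--Macaulay sheaf. We define an action on $\sI$ one cell at a time. When a cell $\sT$ is to be attached, the action defined so far gives a chain map $\sT\otimes\sI\to\sI$. Its source is shallow and its target is deep. So it is zero in $D(X)$, and hence null-homotopic. A null-homotopy is precisely an extension of the action to the new generators.

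The complexes $\sT_l[1]\otimes\sL$ and $\sT_l[2]\otimes\sL$ are shallow. The second assertion therefore follows from \eqref{resolution} and Lemma \ref{orthogonal}(b).
\end{proof}

We may thus regard the Cohen--Macaulay sheaves as a full subcategory of $D(\sB)$. The next lemma is the reason for introducing $\sB$.

\begin{lem}\label{hull}
Let $\sB$ be a deep cell algebra on an affine $X$. Every deep $\sK\in D(\sB)$ admits a pure morphism in $D(\sB)$ to a quasi-coherent Cohen--Macaulay sheaf.
\end{lem}

\begin{proof}
Put $\sK_0=\sK$. For a basic map $u\colon V\to X$, a class in $H^a(V,\sK_n)$ is a morphism $u_!u^*\sB[-a]\to\sK_n$ in $D(\sB)$. Let $\sK_{n+1}$ be the cone of the sum of these morphisms, over all basic $u$, all $a\ge1$ and all classes. Each complex $u_!u^*\sB[1-a]$ is deep by Proposition \ref{Artin}(a). Hence $\sK_{n+1}$ is deep and $\sK_n\to\sK_{n+1}$ is pure.

The homotopy colimit $\sM$ of the $\sK_n$ is deep, and $\sK\to\sM$ is pure. By construction, $\sH^a(\sM)=0$ for $a\ge1$. So $\sM$ is a Cohen--Macaulay sheaf. Now compose with the pure map $\sM\to\widetilde{\RH(\sM)}$ of Proposition \ref{Artin}(b), which is a morphism in $D(\sB)$ by Lemma \ref{action}.
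\end{proof}

\section{Approximation by constructible Cohen--Macaulay sheaves}\label{approximation}

In this section we prove the result from which all our existence statements follow. It is analogous to Holm's theorem \cite{Holm} that balanced big Cohen--Macaulay modules over a Cohen--Macaulay local ring with a dualizing module are direct limits of small ones.

\begin{thm}\label{Lazard}
Let $X$ be affine and admissible. Every morphism from a constructible sheaf to a quasi-coherent Cohen--Macaulay sheaf factors through a constructible Cohen--Macaulay sheaf.
\end{thm}

The proof is by induction on $\dim X$. We begin by extracting a stronger form of the inductive hypothesis. An object of $D(\sB)$ is \emph{small} if it lies in the triangulated subcategory generated by the modules $\sB\otimes\sC$ with $\sC\in D^b_c(X)$. Restriction to an open set and extension by zero preserve small objects. If $\sB$ is a cell algebra, then constructible Cohen--Macaulay sheaves are small, by \eqref{resolution}.

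\begin{lem}\label{pure factorization}
Suppose that the conclusion of Theorem \ref{Lazard} holds on an affine $X$, and let $\sB$ be a deep cell algebra on $X$. Let $\sK\in D(\sB)$ be small and deep, and let $\sM$ be a quasi-coherent Cohen--Macaulay sheaf. Then every morphism $\sK\to\sM$ in $D(\sB)$ factors in $D(\sB)$ through a pure morphism $\sK\to\sL$, where $\sL$ is a constructible Cohen--Macaulay sheaf.
\end{lem}

\begin{proof}
Choose a pure morphism $\sK\to\sN$ as in Lemma \ref{hull}. The combined morphism $\sK\to\sM\oplus\sN$ is pure. By hypothesis, the category of constructible Cohen--Macaulay sheaves $\sL_\alpha$ mapping to $\sM\oplus\sN$ is filtered, and its colimit is $\sM\oplus\sN$. By Lemma \ref{action}, this is a diagram in $D(\sB)$. The maps
\[
\varinjlim\Hom_{D(\sB)}(\sK',\sL_\alpha[n])\longrightarrow\Hom_{D(\sB)}(\sK',(\sM\oplus\sN)[n])
\]
are bijective for all $n$ when $\sK'=\sB\otimes\sC$ with $\sC\in D^b_c(X)$. By the five lemma, they are bijective for every small $\sK'$. Hence $\sK\to\sM\oplus\sN$ factors through some $\sL_\alpha$. The morphism $\sK\to\sL_\alpha$ is pure because the composite is.
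\end{proof}

Most of the work is in the following local step.

\begin{prop}\label{local step}
Let $X$ be admissible and let $m=h(x)\ge3$. Assume Theorem \ref{Lazard} in dimensions less than $m$. On $X_{\bar x}$, let $\sF\to\sM$ be a morphism from a constructible sheaf to a quasi-coherent Cohen--Macaulay sheaf. Suppose that $\sF$ is Cohen--Macaulay on $U=U_{\bar x}$. Then there is a factorization $\sF\to\sL\to\sM$ such that $\sL$ is constructible and Cohen--Macaulay, and $\sF\to\sL$ is pure over $U$.
\end{prop}

\begin{proof}
Let $\sB$ be the restriction to $U$ of the algebra in Proposition \ref{algebra exists}. By Lemma \ref{orthogonal}(a), $H^0(U,\sB)=\Fp$. We consider factorizations
\begin{equation}\label{factorization}
\sF|_U\longrightarrow\sK\longrightarrow\sM|_U
\end{equation}
in $D(\sB)$ in which $\sK$ is small and deep and the first arrow is pure. By Lemma \ref{action}, we may start with $\sK=\sF|_U$.

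\emph{Step 1: we arrange that $H^j(U,\sK)=0$ for $1\le j\le m-2$.} We treat these degrees in increasing order, keeping $\sK$ of finite type. A nonzero class in $H^j(U,\sK)$ is a morphism $\sB[-j]\to\sK$. Let $\sK'$ be its cone. Since $\sB[1-j]$ is deep, $\sK'$ is deep and $\sK\to\sK'$ is pure. Moreover, $\sK'$ is small and of finite type. The morphism to $\sM|_U$ extends to $\sK'$ because $H^j(U,\sM)=H^{j+1}_x(\sM)=0$.

The map $H^0(U,\sB)\to H^j(U,\sK)$ is injective, so $H^t(U,\sK)\to H^t(U,\sK')$ is bijective for $t\le j-1$. We repeat this operation as long as $H^j$ is nonzero. Lemma \ref{counting}, applied to the complex with which we began degree $j$, bounds the number of repetitions.

\emph{Step 2: we arrange, in addition, that $\sK$ is a constructible sheaf.} A system of parameters gives a cover of $U$ by principal open subsets $V_1,\dots,V_m$ of $X_{\bar x}$. Each is admissible and has dimension less than $m$. Let $u\colon V\to U$ be the inclusion of one of them. Lemma \ref{pure factorization} gives a factorization
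\[
\sK|_V\xrightarrow{\ f\ }\sL_V\longrightarrow\sM|_V
\]
in $D(\sB|_V)$, where $f$ is pure and $\sL_V$ is a constructible Cohen--Macaulay sheaf. The cone $\sQ$ of $f$ is small and deep. The connecting morphism $\sQ[-1]\to\sK|_V$ has an adjoint $u_!\sQ[-1]\to\sK$. Let $\sK'$ be its cone, so that there is a triangle
\[
\sK\longrightarrow\sK'\longrightarrow u_!\sQ\longrightarrow\sK[1].
\]
Then $\sK'|_V\cong\sL_V$, and $\sK\to\sK'$ is an isomorphism on stalks outside $V$. The morphism to $\sM|_U$ extends to $\sK'$ because its restriction to $V$ factors through $f$.

By Proposition \ref{Artin}(a), the extension by zero of $\sQ$ to all of $X_{\bar x}$ is deep. This has two consequences. First, $\sK'$ is deep and $\sK\to\sK'$ is pure, so $\sK'$ again fits into \eqref{factorization}. Second, since that extension has zero stalk at the closed point, $H^j(U,u_!\sQ)=0$ for $j\le m-2$. The vanishing obtained in Step 1 therefore persists.

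Carry out this operation for $V_1,\dots,V_m$ in turn. The final complex $\sK$ restricts to a constructible sheaf on each of the strata $V_l\setminus(V_{l+1}\cup\dots\cup V_m)$. Hence it is a constructible Cohen--Macaulay sheaf on $U$.

\emph{Step 3: we extend across the closed point.} Let $\iota\colon U\to X_{\bar x}$ be the inclusion, and let $\sL=\iota_*\sK$ be the underived direct image. Its stalk at the closed point is $H^0(U,\sK)$, which embeds in the generic stalk of $\sK$. So $\sL$ is constructible. We have $H^0_x(\sL)=H^1_x(\sL)=0$, and $H^i_x(\sL)=H^{i-1}(U,\sK)=0$ for $2\le i\le m-1$. Thus $\sL$ is Cohen--Macaulay. Since $\iota_*(\sM|_U)=\sM$, the factorization \eqref{factorization} extends to $\sF\to\sL\to\sM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lazard}]
Assume the theorem in dimensions less than $\dim X$, and let $\sF\to\sM$ be given. By noetherian induction, it suffices to treat the case $Z(\sF)\ne\emptyset$ and to factor the morphism through a constructible sheaf $\sF'$ with $Z(\sF')\subsetneq Z(\sF)$.

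First replace $\sF$ by $\sH^0(\sF^\natural)$. This is allowed by Lemma \ref{truncation}, and it does not enlarge $Z(\sF)$. The cone of $\sH^0(\sF^\natural)\to\sF^\natural$ lies in $D^{\ge1}(X)$, so now $H^i_z(\sF)=0$ for $i<\min(2,h(z))$. If $Z(\sF)$ has become empty, we are done. Otherwise let $x$ be one of its generic points. Then $h(x)\ge3$, and Proposition \ref{local step} gives a factorization $\sF\to\sL_0\to\sM$ over $X_{\bar x}$.

We descend to the henselization $Y$ of $X$ at $x$. The factorization is defined over a connected finite \'etale cover $\pi\colon Y'\to Y$. The inclusion $\mathcal O_Y\to\pi_*\mathcal O_{Y'}$ splits as a map of modules. Since $\sM$ is quasi-coherent, $\sM\to\pi_*\pi^*\sM$ has a retraction. We obtain a factorization
\[
\sF\to\pi_*\pi^*\sF\to\pi_*\sL_0\to\pi_*\pi^*\sM\to\sM
\]
of the given morphism over $Y$. The sheaf $\sL=\pi_*\sL_0$ is constructible and Cohen--Macaulay. The first arrow splits \'etale locally, so $\sF\to\sL$ is pure away from the closed point.

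Next, spread $\sF\to\sL\to\sM$ out to a basic map $u\colon V\to X$ that has exactly one point $x'$ over $x$, with $\kappa(x')=\kappa(x)$. The map $u^*\sF\to\sL$ is generically injective. It is therefore injective, because $\sF$ has no nonzero local section that vanishes generically. Its cokernel $\sQ$ is Cohen--Macaulay at the proper generizations of $x'$. As $Z(\sQ)$ is closed, we may shrink $V$ so that $Z(\sQ)\subseteq\overline{\{x'\}}$.

Let $\sF'$ be the pushout of $\sF\leftarrow u_!u^*\sF\to u_!\sL$. It is constructible, the morphism $\sF\to\sM$ factors through it, and there is an exact sequence
\[
0\to\sF\to\sF'\to u_!\sQ\to0 .
\]
Proposition \ref{Artin}(a), applied over affine open subsets of $X\setminus Z(\sF)$, shows that $Z(\sF')\subseteq Z(\sF)$. Finally, $V\times_XY=Y\sqcup V''$, where the image of $u''\colon V''\to Y$ misses the closed point. The sheaf $\sQ$ is Cohen--Macaulay on $V''$. Over $Y$ we have an exact sequence
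\[
0\to\sL\to\sF'\to u''_!(\sQ|_{V''})\to0 .
\]
Both outer terms are Cohen--Macaulay, the last one by Proposition \ref{Artin}(a). Hence $x\notin Z(\sF')$.
\end{proof}

\section{Nil-Cohen--Macaulay Frobenius modules}\label{frobenius}

In this section, $A$ is an $F$-finite normal domain with fraction field $K$.

\begin{thm}\label{frobenius theorem}
Conditions (a), (b) and (c) of the Main Theorem are equivalent. A module as in (c) is nondegenerate.
\end{thm}

\begin{proof}
Assume (a). The sheaf $\widetilde K$ is Cohen--Macaulay, because $K$ has no local cohomology at a nonzero prime. By Theorem \ref{Lazard}, the inclusion $\Fp\to\widetilde K$ factors through a constructible Cohen--Macaulay sheaf $\sL$. Then $\Fp\subseteq\sL$, so $A\subseteq A^\perf\subseteq\RH(\sL)$. Choose a finite Frobenius submodule $M\subseteq\RH(\sL)$ that contains $A$ and satisfies $M^\perf=\RH(\sL)$. By Proposition \ref{comparison}(a), $M$ is nil-Cohen--Macaulay. Since $\varphi$ is injective on $M$, we have $H^0_{\fp A_\fp}(M_\fp)=0$ for $\fp\ne0$. So $M$ is torsion-free, and (c) holds.

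Let $M$ be as in (c), and let $s$ be the image of $1\in A$. If $s\in\fp M_\fp$, then $s=\varphi^e(s)\in\fp^{p^e}M_\fp$ for all $e$, which contradicts Krull's intersection theorem. So $s$ is a nonzero fixed vector in every fiber. Hence $M$ is nondegenerate, and (b) holds.

Finally, let $M$ be as in (b). By Propositions \ref{comparison}(a) and \ref{RH omnibus}(c), the corresponding sheaf satisfies the hypotheses of Proposition \ref{obstruction} at every point. This gives (a).
\end{proof}

The first corollary is an elementary consequence. Its uniformity statement is in the spirit of Quy's theorem on weakly $F$-nilpotent rings \cite{Quy}.

\begin{cor}\label{relations}
Suppose that $(A,\fm)$ is local of dimension $d$ and satisfies $(S_3)$, or more generally that every $G_\fp$ is finite. Then there are a finite Frobenius module $M\supseteq A$ with $1\notin\fm M$ and an integer $e$ with the following property. For every system of parameters $x_1,\dots,x_d$ and every relation $\sum x_im_i=0$ in $M$, the relation $\sum x_i^{p^e}\varphi^e(m_i)=0$ is a sum of Koszul relations in $M$.
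\end{cor}

\begin{proof}
Take $M$ as in (c), and choose $e_0$ such that $\varphi^{e_0}$ kills $H^b_\fm(M)$ for all $b<d$. The module of relations modulo Koszul relations is the Koszul cohomology module $H^{d-1}(\underline x;M)$. There is a spectral sequence $H^a(\underline x;H^b_\fm(M))\Rightarrow H^{a+b}(\underline x;M)$, and $\varphi$ maps it to the corresponding spectral sequence for $\underline x^p$. In total degree $d-1$, the filtration has $d$ graded pieces, and $\varphi^{e_0}$ induces zero on each of them. So $e=de_0$ has the required property.
\end{proof}

\begin{cor}\label{plus}
If every $G_\fp$ is finite, then the Frobenius module $A^+$ is a filtered colimit of perfections of nil-Cohen--Macaulay finite Frobenius modules.
\end{cor}

\begin{proof}
Let $\eta\colon\Spec\overline K\to\Spec A$ be the geometric generic point. The module $A^+$ lies in the image of $\RH$, and its sheaf of $\varphi$-fixed sections is $\eta_*\Fp$. This sheaf is injective, because $\eta^*$ is exact. A constructible subsheaf $\sF\subseteq\eta_*\Fp$ has no nonzero local section that vanishes generically. It therefore embeds in the Cohen--Macaulay sheaf attached to $\RH(\sF)\otimes_AK$. By Theorem \ref{Lazard}, it embeds in a constructible Cohen--Macaulay sheaf $\sL$. By injectivity, $\sF\to\eta_*\Fp$ extends to $\sL$. Hence $\eta_*\Fp$ is a filtered colimit of constructible Cohen--Macaulay sheaves. Now apply $\RH$ and Proposition \ref{comparison}(a).
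\end{proof}

\begin{example}\label{cones}
Let $Y$ be a smooth connected projective variety of dimension at least two over an algebraically closed field of characteristic $p$. Let $A$ be the section ring of an ample line bundle, with homogeneous maximal ideal $\fm$. By purity of the branch locus, $G_\fp$ is trivial for $\fp\neq\fm$, and $G_\fm$ is the maximal pro-$p$ quotient of the fundamental group of the punctured henselization $U$.

For a connected finite \'etale cover $Y'\to Y$, the scheme $U'=U\times_YY'$ is the punctured henselization of the section ring $A'$ of $Y'$. In particular, it is connected. Frobenius multiplies degrees by $p$, so
\[
H^1(U',\Fp)=H^2_\fm(A')^{\varphi=1}=H^1(Y',\mathcal O_{Y'})^{\varphi=1}=H^1(Y',\Fp).
\]
It follows that $G_\fm$ is the maximal pro-$p$ quotient of $\pi_1(Y)$.

If $Y=E\times\mathbb P^1$ with $E$ an ordinary elliptic curve, then $G_\fm=\mathbb Z_p$, and the conditions of the Main Theorem fail. If $Y=S\times\mathbb P^1$ with $S$ an ordinary K3 surface, then they hold. In the latter case $A$ itself is not nil-Cohen--Macaulay, and its completion has no Cohen--Macaulay finite extension \cite{Bhatt}.
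\end{example}

\section{Cohen--Macaulay $F$-finite $F$-modules}\label{F section}

We return to the setting of the Main Theorem, and put $c=\hgt I$.

\begin{thm}\label{F theorem}
There is an $F$-finite $F$-module that is Cohen--Macaulay with support $V(I)$ if and only if $A$ has a nondegenerate nil-Cohen--Macaulay finite Frobenius module. Consequently, condition (d) of the Main Theorem is equivalent to (a), (b) and (c).
\end{thm}

\begin{proof}
Let $M$ be a finite Frobenius module over $R$. The linearization $F(M)\to M$ of $\varphi$ gives an inverse system $F^e(M)$, and hence $F$-finite $F$-modules
\[
\mathbf H^j(M)=\varinjlim_e\Ext^j_R(F^e(M),R).
\]
Let $\fp\subseteq R$ be a prime of height $n$. As in \cite{Lyu06}, local duality shows that $\mathbf H^j(M)_\fp=0$ if and only if $\varphi$ is nilpotent on $H^{n-j}_{\fp R_\fp}(M_\fp)$. Indeed, the map from the zeroth term of the limit to the $e$th term is dual to the linearization of $\varphi^e$. So if $M$ is an $A$-module, it is nil-Cohen--Macaulay if and only if $\mathbf H^j(M)=0$ for all $j\ne c$.

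We also need a formula for Bass numbers. Write $\kappa=\kappa(\fp)$. Self-duality of the Koszul complex gives $\Ext^i_{R_\fp}(\kappa,-)\cong\Tor^{R_\fp}_{n-i}(\kappa,-)$. Suppose that $(C_e)$ is an inverse system of perfect complexes and that the homotopy colimit of the complexes $\RHom_R(C_e,R)$ is $\bM[-c]$. Then
\begin{equation}\label{Bass}
\mu^i(\fp,\bM)=\dim_\kappa\varinjlim_e\Ext_R^{\,i-(n-c)}(C_e,\kappa).
\end{equation}

Now let $M$ be nondegenerate and nil-Cohen--Macaulay over $A$, and put $\bM=\mathbf H^c(M)$. Its support lies in $V(I)$. Let $\fp\supseteq I$, so that $\hgt(\fp/I)=n-c$. Formula \eqref{Bass} applies with $C_e=F^e(M)$, and shows that $\mu^i(\fp,\bM)=0$ for $i<n-c$. For $i=n-c$, it gives the dimension of $\varinjlim\Hom(F^e(M),\kappa)$. This is nonzero because $\varphi$ is not nilpotent on $M\otimes\kappa$. For $i>n-c$, the Bass number vanishes by Proposition \ref{F omnibus}(a), applied over $R_\fp$. Thus $\bM$ satisfies \eqref{CMF}.

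Conversely, suppose that $\bM$ satisfies \eqref{CMF}. Choose an injective generating map $N\to F(N)$ as in Proposition \ref{F omnibus}(b). Then $N\subseteq\bM$ is killed by a power of $I$. Put $C=\RHom_R(N,R)[c]$ and $C_e=F^e(C)$, so that \eqref{Bass} applies. The modules $H^t(C)$ are finite Frobenius modules killed by a power of $I$, and they vanish for $t<0$.

Since $\bM\ne0$, there is a largest $t$ such that $\varphi$ is not nilpotent on $H^t(C)$. The inverse systems $H^s(C_e)$ with $s>t$ are pro-zero, so
\[
\varinjlim_e\Ext^{-t}_R(C_e,\kappa)=\varinjlim_e\Hom_R(F^e(H^t(C)),\kappa).
\]
By Proposition \ref{RH omnibus}(c), the right side is nonzero for some $\fp$. Then $\mu^{n-c-t}(\fp,\bM)\ne0$, and so $t=0$.

Put $M=H^0(C)/IH^0(C)$. Since $\varphi$ is nilpotent on $IH^0(C)$, the direct limits above do not change when $(C_e)$ is replaced by $(F^e(M))$. Hence $\mathbf H^j(M)=0$ for $j\ne c$, and $M$ is nil-Cohen--Macaulay. It is nondegenerate by \eqref{Bass} and \eqref{CMF}. The last assertion follows from Theorem \ref{frobenius theorem}.
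\end{proof}

For a module $\bM$ as in (d), we have $\injdim_R\bM=\dim A$, and the $i$th term of the minimal injective resolution has support of dimension $\dim A-i$. This is the shape considered at the end of \cite{SZ}.

In characteristic zero, unipotent groups take the place of $p$-groups, and a finite unipotent group is trivial. This suggests the following question. Our proof does not carry over, because it uses the Artin--Schreier sequence and the finiteness of monodromy of $\Fp$-sheaves.

\begin{question}\label{D question}
Let $R=\mathbb C[x_1,\dots,x_n]$ and let $A=R/I$ be a normal domain. Is the existence of a holonomic $D$-module satisfying \eqref{CMF} equivalent to the vanishing of the first Betti number of the link of every Whitney stratum of $\Spec A$ of codimension at least three?
\end{question}

\end{document}
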